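\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\newcommand{\ot}{\otimes}

\begin{document}

\title{Bounded twisted planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guccione, Guccione and Valqui proved that, over a commutative domain, an upper bounded twisted
plane in which $YX$ is divisible on the right by $Y^2$ is almost null. We give a short proof,
which consists in computing one coefficient of $YX^n$. It works over every reduced commutative
ring, and over any other commutative ring the statement is false.
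\end{abstract}


\maketitle

\section*{Introduction}
Fix a commutative ring $k$. A {\em twisted plane} is a twisted tensor product of $k[X]$ with
$k[Y]$, in the sense of \cite{C-S-V}. In concrete terms, it is an associative unitary
$k$-algebra $C$ with two distinguished elements $X$ and $Y$ such that the monomials $X^iY^j$
form a basis of $C$. The commutative plane, the quantum planes and the first Weyl algebra are
familiar examples. No classification of all the twisted planes is known. The graded ones over a
field are studied in \cite{C-G} and \cite{B-V}, related extensions by truncated polynomial rings
in \cite{G-G-V2}, and a survey can be found in \cite{O-U-V}.

In \cite{G-G-V1}, Guccione, Guccione and Valqui discovered a family of twisted planes, which
they called almost null, and characterized it. Write
$$
YX=\sum_{i\ge 0} X^iP_i(Y),
$$
and assume that $Y^2$ divides all the $P_i$'s. Their Theorem~3.1 provides exactly one twisted
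plane for each choice of these polynomials with $P_0=P_1=0$. This plane is {\em upper bounded},
which means that the exponents of $Y$ occurring in the elements $YX^n$ have a bound independent
of $n$. Their Theorem~3.4 is the converse: if $k$ is a domain and $C$ is upper bounded, then
$P_0=P_1=0$. (We use the numbering of the arXiv version.) The only proof of the converse that we
know is the original one, which takes up an appendix with nine lemmas and several nested
inductions.

Our purpose is to replace that appendix by two observations:

\begin{itemize}

\smallskip

\item If $P_0$ has lowest term $uY^{a+1}$, then the coefficient of $Y^{na+1}$ in $YX^n$ is
$u^n$.

\smallskip

\item If $P_0=0$ and $P_1$ has leading term $vY^d$, then the coefficient of $X^nY^{d^n}$ in
$YX^n$ is a power of $v$.

\smallskip

\end{itemize}
Each of them is incompatible with upper boundedness. The plan of propagating a nonzero
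coefficient through the elements $YX^n$ comes from \cite{G-G-V1} (see, in particular, Lemma~A.3
there). That paper follows the lowest power of $Y$ in $YX^n$, for which the different $P_i$'s
compete. We look first at the lowest power of $X$, and then only one of the $P_i$'s contributes
to the coefficient in question.

\smallskip

Throughout, algebras are associative and unitary, and both algebras and linear maps are taken
over $k$. No result of \cite{G-G-V1} is used in the proofs.

\smallskip

There are three sections. Section~1 fixes the terminology and contains the only lemma that we
need. In Section~2 we construct the almost null planes, so that both halves of the
characterization are proved here. Section~3 contains the main result, Theorem~\ref{main}, which
is \cite[Theorem~3.4]{G-G-V1} with ``domain'' weakened to ``reduced ring''.
Example~\ref{nonreduced} shows that this hypothesis cannot be weakened further, and in
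Corollary~\ref{classification} we recover the classification given in
\cite[Corollary~3.6]{G-G-V1}. The sections of \cite{G-G-V1} on dual numbers and power series do
not depend on that theorem, and we do not discuss them.

\section{Preliminaries}
Let $C$ be a twisted plane. By means of the basis $(X^iY^j)_{i,j\ge 0}$ we identify $C$, as a
module, with $k[X]\ot k[Y]$ and with $k[X,Y]$. Coefficients and degrees always refer to this
basis, and two twisted planes are regarded as equal if they induce the same multiplication on
$k[X,Y]$. The {\em twisting map} of $C$ is
$$
s\colon k[Y]\ot k[X]\to k[X]\ot k[Y],\qquad s(Y^r\ot X^t)=Y^rX^t.
$$
It determines the multiplication, and every twisting map between these two algebras arises in
this way \cite{C-S-V}. So the statements of \cite{G-G-V1} on twisting maps are statements on
twisted planes, and we use the second language.

Left multiplication by $X$ and right multiplication by $Y$ are the same in $C$ as in the
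commutative ring $k[X,Y]$. Hence the right ideal $X^rC$ is spanned by the monomials $X^iY^j$ with
$i\ge r$, and the left ideal $CY^r$ by those with $j\ge r$.

\begin{definition}[{\cite[Definition~3.2]{G-G-V1}}] We call $C$ {\em upper bounded} if the
degrees in $Y$ of the elements of $Yk[X]$ are bounded, and {\em lower bounded} if the degrees in
$X$ of the elements of $k[Y]X$ are bounded.
\end{definition}

In terms of the maps $\alpha_j\colon k[X]\to k[X]$ defined by $Yf=\sum_j\alpha_j(f)Y^j$, upper
boundedness says that only finitely many $\alpha_j$'s are nonzero.

\begin{remark}\label{symmetry} The opposite algebra of $C$, with the roles of $X$ and $Y$
exchanged, is again a twisted plane. If $YX=\sum_{ij}q_{ij}X^iY^j$, then this operation transposes
the matrix $(q_{ij})$. It also exchanges upper and lower boundedness.
\end{remark}

\begin{lemma}\label{ideals} Let $C$ be a twisted plane and $r\ge 1$.

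\begin{enumerate}

\smallskip

\item If $YX\in XC$, then $X^rC$ is a two-sided ideal.

\smallskip

\item If $YX\in CY$, then $CY^r$ is a two-sided ideal.

\end{enumerate}
\end{lemma}

\begin{proof} If $YX\in XC$, then $XC$ is stable under left multiplication by the generators $X$
and $Y$. Thus $CX\subseteq XC$, and by iteration $CX^r\subseteq X^rC$. This proves item~(1), and
item~(2) is symmetric.
\end{proof}

\section{Almost null planes}
In this section $k$ is an arbitrary commutative ring. The next result is
\cite[Theorem~3.1]{G-G-V1}. To prove existence we use the classical device of writing down the
regular representation first. A version of it for twisted planes appears in
\cite[Section~1]{B-V}.

\begin{theorem}\label{existence} Let $Q=\sum_{i,j\ge 2}q_{ij}X^iY^j\in k[X,Y]$. Exactly one
twisted plane satisfies $YX=Q$. In this plane $YX^2=Y^2X=0$, and so it is both upper and lower
bounded.
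\end{theorem}

\begin{proof} Let $C$ be a twisted plane with $YX=Q$. Write $Q=X^2RY^2$ with $R\in C$, and set
$A=YX^2$. Then
$$
Y^2X=YQ=ARY^2\qquad\text{and}\qquad A=QX=X^2R\,Y^2X=X^2R\,A\,RY^2.
$$
By Lemma~\ref{ideals}(1), the last equality shows that $A\in X^rC$ implies $A\in X^{r+2}C$.
Hence $A\in\bigcap_r X^rC=0$, and then also $Y^2X=0$. This determines all the products $Y^rX^t$,
and proves uniqueness and boundedness.

For existence, let $V$ be the commutative ring $k[X,Y]$. Let $x\colon V\to V$ be multiplication
by $X$, and let $y\colon V\to V$ be the $k[Y]$-linear map given by
$$
y(1)=Y,\qquad y(X)=Q\qquad\text{and}\qquad y(X^i)=0\quad\text{for $i\ge 2$.}
$$
We have $yx^2=0$, and also $y^2x=0$, because $y(XV)\subseteq X^2V$. Moreover
$$
yx=\sum_{i,j\ge 2}q_{ij}x^iy^j,
$$
since both sides act on $k[Y]$ as multiplication by $Q$ and both vanish on $XV$. By these three
relations, the span of the maps $x^iy^j$ is a subalgebra of $\End_k(V)$. These maps are linearly
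independent, because $x^iy^j(1)=X^iY^j$. So this subalgebra is the required twisted plane.
\end{proof}

Following \cite{G-G-V1}, we call {\em almost null} these planes and the ones obtained from them
by automorphisms of $k[X]$ and $k[Y]$.

\section{The characterization}
We now prove the converse of Theorem~\ref{existence}. Recall that $k$ is {\em reduced} if it has
no nonzero nilpotent elements. In particular, every domain is reduced.

\begin{theorem}\label{main} Suppose that $k$ is reduced, and let $C$ be a twisted plane with
$YX=\sum_{ij}q_{ij}X^iY^j$.

\begin{enumerate}

\smallskip

\item If $C$ is upper bounded and $q_{i0}=q_{i1}=0$ for every $i$, then $q_{0j}=q_{1j}=0$ for
every $j$.

\smallskip

\item If $C$ is lower bounded and $q_{0j}=q_{1j}=0$ for every $j$, then $q_{i0}=q_{i1}=0$ for
every $i$.

\smallskip

\end{enumerate}
In both cases $C$ is the plane of Theorem~\ref{existence}, and so it is determined by the
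$q_{ij}$'s.
\end{theorem}

\begin{proof} By Remark~\ref{symmetry} and Theorem~\ref{existence}, only item~(1) requires proof.
We have $YX=\sum_i X^iP_i(Y)$ with $P_i\in Y^2k[Y]$, and we must show that $P_0=P_1=0$.

\smallskip

Suppose that $P_0\ne 0$, and let $uY^{a+1}$ be its lowest term, so that $u\ne 0$ and $a\ge 1$.
For $r\ge 1$ set
$$
J_r=XC+CY^r.
$$
This is the span of all the monomials other than $1,Y,\dots,Y^{r-1}$. It is a right ideal by
Lemma~\ref{ideals}(2), and $J_rP_i\subseteq J_{r+2}$ for all $i$. We claim that
\begin{equation}\label{one step}
Y^jX\equiv uY^{j+a}\pmod{J_{j+a+1}}\qquad\text{for all $j\ge 1$.}
\end{equation}
For $j=1$ this is the definition of $u$ and $a$. If it holds for $j$, then the right ideal
$J_{j+a}$ contains $Y^jX$, and hence it contains $Y^jX^i$ for all $i\ge 1$. Therefore
$$
Y^{j+1}X=Y^jP_0+\sum_{i\ge 1}Y^jX^iP_i\equiv Y^jP_0\equiv uY^{j+a+1}\pmod{J_{j+a+2}},
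$$
which proves the claim. In particular $J_rX\subseteq J_{r+a}$. So, applying~\eqref{one step}
$n$ times, we get
$$
YX^n\equiv u^nY^{na+1}\pmod{J_{na+2}}.
$$
Since $u^n\ne 0$, the monomial $Y^{na+1}$ occurs in $YX^n$ for every $n$, which contradicts upper
boundedness. Thus $P_0=0$.

\smallskip

Now $YX\in XC$, and so each $X^rC$ is a two-sided ideal, by Lemma~\ref{ideals}(1). Modulo $X^2C$
we have $YX\equiv XP_1(Y)$, and consequently
\begin{equation}\label{skew}
f(Y)X\equiv Xf\bigl(P_1(Y)\bigr)\pmod{X^2C}\qquad\text{for all $f\in k[Y]$.}
\end{equation}
Let $F_0=Y$ and $F_{n+1}=F_n(P_1(Y))$. From~\eqref{skew} and the inclusion $X^{n+1}CX\subseteq
X^{n+2}C$, induction on $n$ gives
$$
YX^n\equiv X^nF_n(Y)\pmod{X^{n+1}C}.
$$
If $P_1\ne 0$, then its leading term is $vY^d$ with $v\ne 0$ and $d\ge 2$, and the coefficient of
$Y^{d^n}$ in $F_n$ is $v^{1+d+\cdots+d^{n-1}}\ne 0$. So $X^nY^{d^n}$ occurs in $YX^n$ for every
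$n$, which again contradicts upper boundedness. Thus $P_1=0$.
\end{proof}

\begin{example}\label{nonreduced} If $k$ is not reduced, choose $\epsilon\ne 0$ in $k$ with
$\epsilon^2=0$, and let $\sigma$ be the algebra endomorphism of $k[Y]$ that sends $Y$ to
$\epsilon Y^2$. The skew polynomial ring $\bigoplus_i X^ik[Y]$, with commutation rule
$fX=X\sigma(f)$, is a twisted plane in which
$$
YX=\epsilon XY^2\qquad\text{and}\qquad YX^2=\epsilon^3X^2Y^4=0.
$$
It satisfies the hypotheses of item~(1) of Theorem~\ref{main}, but $q_{12}\ne 0$. Hence that
theorem holds over $k$ if and only if $k$ is reduced.
\end{example}

We finish by moving the origin. The two vanishing conditions in the next statement are
conditions~(a) and~(b) of \cite[Corollary~3.5]{G-G-V1}.

\begin{corollary}\label{translation} Suppose that $k$ is reduced. Given $Q\in k[X,Y]$ and
$\lambda,\xi\in k$, define $c_{ij}\in k$ by the following equality of commutative polynomials:
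$$
Q-\xi X-\lambda Y+\lambda\xi=\sum_{ij}c_{ij}(X-\lambda)^i(Y-\xi)^j.
$$

\begin{enumerate}

\smallskip

\item Let $c_{i0}=c_{i1}=0$ for every $i$. An upper bounded twisted plane with $YX=Q$ exists if
and only if $c_{0j}=c_{1j}=0$ for every $j$.

\smallskip

\item Let $c_{0j}=c_{1j}=0$ for every $j$. A lower bounded twisted plane with $YX=Q$ exists if
and only if $c_{i0}=c_{i1}=0$ for every $i$.

\smallskip

\end{enumerate}
When such a plane exists, it is unique and almost null.
\end{corollary}

\begin{proof} An algebra is a twisted plane with respect to $X$ and $Y$ if and only if it is one
with respect to $\bar X=X-\lambda$ and $\bar Y=Y-\xi$. The relation $YX=Q$ becomes
$\bar Y\bar X=\sum_{ij}c_{ij}\bar X^i\bar Y^j$. Upper boundedness is not affected, since
$k[\bar X]=k[X]$, degrees in $Y$ and in $\bar Y$ agree, and $\bar Yf=Yf-\xi f$ for $f\in k[X]$. By
symmetry, neither is lower boundedness. Now apply Theorems~\ref{existence} and~\ref{main}.
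\end{proof}

\begin{corollary}\label{classification} Suppose that $k$ is reduced, and let $\lambda\in k$. The
upper bounded twisted planes for which $\alpha_0=0$ and $\alpha_1$ is the evaluation at $\lambda$
correspond bijectively to the polynomials $R\in k[X,Y]$, by means of the relation
$$
YX=\lambda Y+(X-\lambda)^2RY^2.
$$
\end{corollary}

\begin{proof} The conditions on $\alpha_0$ and $\alpha_1$ say that $YX^n\equiv\lambda^nY$ modulo
$CY^2$ for all $n$. By Lemma~\ref{ideals}(2), it is enough to require this for $n=1$. So the
result is item~(1) of Corollary~\ref{translation} with $\xi=0$.
\end{proof}

This gives item~(1) of \cite[Corollary~3.6]{G-G-V1}. Its item~(2), on lower bounded planes,
follows by Remark~\ref{symmetry}.

\end{document}
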